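\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bn}{{\bf n}}
\newcommand{\bl}{{\bf l}}
\newcommand{\cN}{{\cal N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\toP}{\xrightarrow{\,P\,}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A direct approach to reflected Stratonovich\\ stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
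We give a short proof of S\l omi\'nski's existence and uniqueness theorem for reflected Stratonovich equations driven by semimartingales with jumps. It uses It\^o's formula and the continuity of the stochastic integral, and assumes no result on the Skorokhod problem. The same lemmas give his stability theorems and his two Wong--Zakai theorems.
\end{abstract}

\section{Introduction}

Given a domain $D\subset\Rd$ and a semimartingale $Z$ in $\Rd$, possibly with jumps, we look for a process $X$ in $\bar D$ such that
\begin{equation}\label{sde}
X_t=X_0+\int_0^tf(X_s)\circ dZ_s+K_t,\qquad t\in\Rp.
\end{equation}
The process $K$ has bounded variation and acts only on $\partial D$, along inward normals. The integral is the Stratonovich integral of Kurtz, Pardoux and Protter \cite{KPP}, who extended the approximation theorem of Wong and Zakai \cite{WZ} to drivers with jumps when $D=\Rd$.

Reflected It\^o equations in nonsmooth domains were solved by Tanaka \cite{Ta}, Lions and Sznitman \cite{LSz}, Saisho \cite{Sa} and, with jumps, S\l omi\'nski \cite{S93}. Wong--Zakai approximation of reflected diffusions goes back to Doss and Priouret \cite{DP}. In nonsmooth, nonconvex domains it was obtained in \cite{ES,AS,Zh} under the conditions (A), (B) recalled below and a further condition, called (C), on the existence of a test function. Aida \cite{Ai} dispensed with (C) by a localization argument; see also \cite{S14}. Moving domains are treated in \cite{GKV}.

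The general equation (\ref{sde}) was studied by S\l omi\'nski \cite{S15}. His main theorem \cite[Theorem 3.3]{S15} says that under (A) and (B) it has a unique strong solution. The proof first establishes weak stability and pathwise uniqueness, and then applies the Gy\"ongy--Krylov criterion \cite{GK}. It rests on the solvability, variation bounds, continuity and moment estimates for the c\`adl\`ag Skorokhod problem from \cite{S93,S94}, on tightness criteria and limit theorems for stochastic integrals, and on a stochastic Gronwall lemma.

Our proof needs none of these tools. It has three steps.
\begin{enumerate}
\item Smoothing the indicator of $\bar D$ gives a function $\psi$ with $\la\nabla\psi,\bn\ra\ge1$ for all inward unit normals $\bn$. In particular, (A) and (B) already imply (C). This function bounds the variation of $K$, and shows that the boundary condition survives uniform limits.
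\item If $X,X'$ solve (\ref{sde}) up to a uniformly small error, then It\^o's formula for $\log(\ve^2+|\cdot|^2)$ shows that they are close. No moments or stopping times are involved.
\item Freezing the coefficients and projecting on $\bar D$ gives such approximate solutions, with no error analysis.
\end{enumerate}

Several ingredients are borrowed. The use of a test function like $\psi$ is due to Lions and Sznitman \cite{LSz}; see also \cite{DI}. A local version of (C) follows from (A), (B) by \cite[Lemma 5.3]{Sa}. In \cite{HJB} a global function is assumed, and shown to exist for convex and certain nonconvex sets. We have not found Lemma \ref{psi} in the literature, although its first step is a quantitative form of a result of Rockafellar \cite{Ro}. Logarithms of distances are a known device for equations with irregular coefficients \cite{FZ,CD,CJ}. The scheme in step 3 combines Moreau's projection algorithm \cite{Mo} with the random partitions of Bichteler \cite{Bi} and Karandikar \cite{Ka}.

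Section 2 contains the definitions and four lemmas. The main theorem, Theorem \ref{main}, follows at the start of Section 3. The rest of that section recovers the stability results of \cite{S15}, and Section 4 its Wong--Zakai theorems. Weak convergence is used only for stability and its consequences, not for Theorem \ref{main} or for the standard Wong--Zakai scheme (Theorem \ref{wz2}).

All paths are c\`adl\`ag and all filtrations satisfy the usual conditions. We write $\|x\|_q=\sup_{t\le q}|x_t|$, and $|k|_q$ for the variation of $k$ on $[0,q]$. The matrix of quadratic covariations of $Z$ is $[[Z]]$, and $[Z]$ is its trace. A sequence $a_n$ of random variables is $O_P(1)$ if $\lim_N\limsup_nP(|a_n|>N)=0$, and $o_P(1)$ if $a_n\toP0$. Convergence of paths refers to the Skorokhod topology $J_1$ unless stated otherwise, and $\Rightarrow$ is convergence in law. Deterministic constants $C$ may change from line to line.

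\section{Preliminaries}

For $x\in\partial D$ and $r>0$ let $\cN_{x,r}$ consist of the unit vectors $\bn$ with $B(x-r\bn,r)\cap D=\emptyset$. Equivalently,
\begin{equation}\label{normal}
\la y-x,\bn\ra\ge-\frac1{2r}|y-x|^2,\qquad y\in\bar D.
\end{equation}
Put $\cN_x=\bigcup_r\cN_{x,r}$. The following conditions are in force throughout.
\begin{itemize}
\item[(A)] For some $r_0\in(0,\infty]$, $\cN_x=\cN_{x,r_0}\ne\emptyset$ for all $x\in\partial D$. (If $r_0=\infty$, read $1/r_0=0$.)
\item[(B)] For some $\delta>0$, $\beta\ge1$ and each $x\in\partial D$ there is a unit vector $\bl_x$ such that $\la\bl_x,\bn\ra\ge1/\beta$ whenever $\bn\in\cN_y$, $y\in B(x,\delta)\cap\partial D$.
\item[(F)] $f\in{\cal C}^1(\Rd,\Rd\otimes\Rd)$, and $f$ and $g=f'f$ are bounded.
\end{itemize}
Here $g(x)$ is the bilinear map $g(x)[z,w]=(f'(x)f(x)w)z$. We set $L=\sup_{\Rd}\|f\|$.

A \emph{projection} of $y$ is a nearest point of $\bar D$ to $y$, and $\Pi(y)$ is a Borel choice of one. If $p\ne y$ is a projection of $y$, then $(p-y)/|p-y|\in\cN_p$. Adding two instances of (\ref{normal}) therefore gives, for projections $p,p'$ of $y,y'$,
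\begin{equation}\label{proj}
\Big(1-\frac{|p-y|+|p'-y'|}{2r_0}\Big)|p-p'|\le|y-y'|.
\end{equation}

A pair $(x,k)$ solves the \emph{Skorokhod problem} for a path $y$ if
\begin{itemize}
\item[-] $x=y+k$ takes values in $\bar D$, $k_0=0$, and $k$ has locally bounded variation;
\item[-] $dk=\bn\,d|k|$, where $x_s\in\partial D$ and $\bn_s\in\cN_{x_s}$ for $|k|$-almost all $s$;
\item[-] $x_t$ is a projection of $x_{t-}+\Delta y_t$ for all $t>0$.
\end{itemize}
The last condition gives $|\Delta k|\le|\Delta y|$.

Let $\vf(z,x)$ be the value at time $1$ of the solution of $y'=f(y)z$, $y(0)=x$. Since $y''=g(y)[z,z]$, Taylor's formula gives
\[
\vf(z,x)=x+f(x)z+h(x,z)[z,z],\qquad h(x,z)=\int_0^1(1-u)\,g(\vf(uz,x))\,du.
\]
The function $h$ is bounded and continuous, and $h(x,0)=g(x)/2$. If $g$ is locally Lipschitz, then $\vf$ and $h$ are Lipschitz in $x$ on bounded sets of $(x,z)$. The integral of \cite{KPP,S15} is
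\begin{align*}
\int_0^tf(X_s)\circ dZ_s&=\int_0^tf(X_{s-})\,dZ_s+\frac12\int_0^tg(X_{s-})\,d[[Z]]^c_s\\
&\qquad+\sum_{s\le t}\{\vf(\Delta Z_s,X_{s-})-X_{s-}-f(X_{s-})\Delta Z_s\}\\
&=\int_0^tf(X_{s-})\,dZ_s+\int_0^th(X_{s-},\Delta Z_s)\,d[[Z]]_s .
\end{align*}
Its jump at $s$ is $\vf(\Delta Z_s,X_{s-})-X_{s-}$, of length at most $L|\Delta Z_s|$.

Let $Z_0=0$ and let $X_0\in\bar D$ be ${\cal F}_0$-measurable. A \emph{strong solution} of (\ref{sde}) is an adapted pair $(X,K)$ solving the Skorokhod problem for $X_0+\int f(X)\circ dZ$. A \emph{weak solution} is such a pair on some filtered space, for data with the law of $(X_0,Z)$. For uniqueness we need a bound on the jumps.
\begin{itemize}
\item[($\Delta$)] Almost surely, $\dist(\vf(\Delta Z_t,x),\bar D)<r_0$ for all $t>0$ and $x\in\bar D$.
\end{itemize}
This holds if $|\Delta Z|<r_0/L$.

\begin{remark}{\rm
We have made explicit two things that the proofs in \cite{S15} use: jumps are reflected by projection, and the bound on $f$ in the jump condition applies along the whole flow, not only on $\bar D$. Uniqueness fails without either one. Take $D=\{|x|>1\}\subset\R^2$ and $X_0=e$, $|e|=1$. Without the projection rule, $X$ could jump from $e$ to $-e$ even when $f=0$. Next let $Z=-\frac12e\,{\bf 1}_{[1,\infty)}$ and $f=aI$, with $a=1$ on $\bar D$. Then $|\Delta Z|<r_0/\sup_{\bar D}\|f\|$. But $a$ can be chosen inside the disc so that $\vf(\Delta Z_1,e)=0$, and then $X_1$ may be any point of the circle.}
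\end{remark}

Semimartingales $Z^n$, each with its own filtration, satisfy (UT) if for each $q$ the variables $\int_0^qH\,dZ^n$ form a tight family, as $n$ varies and $H$ ranges over elementary predictable processes bounded by $1$. A constant sequence satisfies (UT). We use the following standard continuity property (see \cite[Section VI.6]{JS}); for the main theorem only a single semimartingale is involved.
\begin{itemize}
\item[(I)] Under (UT), $[Z^n]_q=O_P(1)$. If $H^n$ are predictable and locally bounded, and $\|H^n\|_q$ is $O_P(1)$, respectively $o_P(1)$, then so is $\|\int H^n\,dZ^n\|_q$.
\end{itemize}
As $f$ and $h$ are bounded, (I) shows that the integrals $\int f(X^n)\circ dZ^n$ satisfy (UT) whenever $Z^n$ do, for any adapted $X^n$.

\begin{lemma}\label{psi}
There is $\psi\in{\cal C}^2_b(\Rd)$ such that $\la\nabla\psi(x),\bn\ra\ge1$ for all $x\in\partial D$, $\bn\in\cN_x$.
\end{lemma}
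\begin{proof}
Fix $x\in\partial D$. We first show that
\begin{equation}\label{cone}
B(x+t\bl_x,t/\beta)\subset\bar D,\qquad0<t\le\delta/4.
\end{equation}
Let $|v-\bl_x|<1/\beta$ and $m(s)=\dist(x+sv,\bar D)$, $s\le\delta/4$. If $m(s)>0$, then $p=\Pi(x+sv)$ lies in $B(x,\delta)\cap\partial D$, so (B) gives $\la p-(x+sv),v\ra>0$. Hence $m<m(s)$ immediately to the right of $s$. If $m(t)$ were positive, this would fail at the last $s<t$ with $m(s)=m(t)/2$. So $m(t)=0$, which is (\ref{cone}).

For $0<\ve\le\delta/2$ let $\psi_\ve(x)=\int_{\bar D}(\ve^2-|y-x|^2)_+^3\,dy$. This function belongs to ${\cal C}^2_b$, and
\[
\la\nabla\psi_\ve(x),\bn\ra=6\int_{\bar D}(\ve^2-|y-x|^2)_+^2\,\la y-x,\bn\ra\,dy .
\]
Let $x\in\partial D$, $\bn\in\cN_x$. On $\bar D\cap B(x,\ve)$ we have $\la y-x,\bn\ra\ge-\ve^2/(2r_0)$. The ball $B(x+\frac\ve2\bl_x,\frac\ve{4\beta})$ lies in $\bar D$ by (\ref{cone}), and on it $|y-x|\le3\ve/4$ and $\la y-x,\bn\ra\ge\ve/(4\beta)$. Thus
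\[
\la\nabla\psi_\ve(x),\bn\ra\ge c\,\ve^{d+5}-C\ve^{d+6},
\]
where $c>0$ and $C$ depend only on $d,\beta,r_0$. Take $\ve$ small and multiply $\psi_\ve$ by a constant.
\end{proof}

Together with (\ref{normal}), the lemma yields condition (C): for $a\in\bar D$, $x\in\partial D$ and $\bn\in\cN_x$,
\begin{equation}\label{C}
\la v_a(x),\bn\ra\ge0,\qquad\mbox{where }\ v_a(x)=a-x+\frac{|a-x|^2}{2r_0}\nabla\psi(x).
\end{equation}

\begin{lemma}\label{closed}
Let $(x^n,k^n)$ solve the Skorokhod problem for $y^n$. Suppose that $(x^n,k^n)\to(x,k)$ locally uniformly and $\liminf_n|k^n|_q<\infty$ for all $q$. Then $(x,k)$ solves the Skorokhod problem for $x-k$.
\end{lemma}
\begin{proof}
Fix $q$ and pass to a subsequence with $|k^n|_q$ bounded. Then $|k|_q<\infty$. The projection rule says that $|\Delta k_t|=\dist(x_t-\Delta k_t,\bar D)$, so it passes to the limit. By (\ref{C}),
\[
\int_{(s,t]}\la v_a(x^n_u),dk^n_u\ra\ge0,\qquad s<t\le q,\ a\in\bar D.
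\]
This also passes to the limit, because $v_a(x^n)\to v_a(x)$ uniformly and $v_a(x)$ is a uniform limit of step functions. Write $dk=\bn\,d|k|$ with $|\bn|=1$, and let $a$ run through a countable dense subset of $\bar D$. For $|k|$-almost all $u$ we get $\la a-x_u,\bn_u\ra\ge-C|a-x_u|^2$ for all $a\in\bar D$. This forces $x_u\in\partial D$ and $\bn_u\in\cN_{x_u}$.
\end{proof}

\begin{lemma}\label{var}
Let $Y^n$ satisfy (UT), and let $R^n$ be adapted with $\|R^n\|_q=o_P(1)$. If adapted pairs $(X^n,K^n)$ solve the Skorokhod problems for $Y^n+R^n$, then $|K^n|_q=O_P(1)$.
\end{lemma}
\begin{proof}
Drop $n$, and put $r=\|R\|_q$, $\xi=Y+K=X-R$. Since $|\Delta K|\le|\Delta Y|+2r$, we have $|\Delta K|^2\le\frac12|\Delta Y|^2+\frac12|\Delta K|^2+2r|\Delta K|$. Hence $\sum_{s\le q}|\Delta K_s|^2\le[Y]_q+4r|K|_q$, and so
\[
[\xi]_q+\sum_{s\le q}|\Delta\xi_s||\Delta K_s|\le C([Y]_q+r|K|_q).
\]
Lemma \ref{psi} gives $\la\nabla\psi(\xi_{s-}),\bn_s\ra\ge1-C(|\Delta\xi_s|+r)$ for $|K|$-almost all $s\le q$. The second order terms in It\^o's formula for $\psi(\xi)$ are bounded by $C[\xi]_q$. Therefore
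\[
\psi(\xi_q)-\psi(\xi_0)\ge\int_0^q\la\nabla\psi(\xi_{s-}),dY_s\ra+(1-Cr)|K|_q-C[Y]_q .
\]
Now use (I) and the boundedness of $\psi$ and $\nabla\psi$.
\end{proof}

We call a sequence of adapted pairs $(X^n,K^n)$ an \emph{approximate solution} of (\ref{sde}) if $(X^n,K^n)$ solves the Skorokhod problem for $Y^n+R^n$, where
\[
Y^n=X_0+\int_0^\cdot f(X^n_s)\circ dZ_s\qquad\mbox{and}\qquad\|R^n\|_q\toP0,\quad q\in\Rp.
\]
The errors $R^n$ need not be semimartingales. By Lemma \ref{var} and (I), $|K^n|_q$ and $\|X^n\|_q$ are $O_P(1)$.

\begin{lemma}\label{comp}
Assume ($\Delta$) and let $g$ be locally Lipschitz. Any two approximate solutions satisfy
\[
\|X^n-X'^n\|_q+\|K^n-K'^n\|_q\toP0,\qquad q\in\Rp.
\]
\end{lemma}
\begin{proof}
Choose numbers $\ve=\ve_n\in(0,1)$ tending to $0$ so slowly that the events $\{\|R^n\|_q+\|R'^n\|_q\le\ve_n^2\}$ have probability tending to $1$. The estimates below hold on these events, on $[0,q]$. We drop $n$, and write $\Gamma$ for various random variables that are $O_P(1)$. Put
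\[
V=Y-Y',\qquad W=V+K-K',\qquad U=\ve^2+|W|^2,\qquad A=|K|+|K'|.
\]
Then $W_0=0$ and $|X-X'-W|\le\ve^2$, so $|X-X'|^2\le2U$. The local Lipschitz bounds give
\begin{equation}\label{lip}
\|f(X_-)-f(X'_-)\|+\|h(X_-,\Delta Z)-h(X'_-,\Delta Z)\|\le\Gamma U_-^{1/2},\qquad d[V]\le\Gamma U_-\,d[Z].
\end{equation}

We also have
\begin{equation}\label{jump}
|X-X'|^2\le\Gamma U_-.
\end{equation}
Indeed, $X_s$ and $X'_s$ are projections of $\vf(\Delta Z_s,X_{s-})+\Delta R_s$ and $\vf(\Delta Z_s,X'_{s-})+\Delta R'_s$. These two points are within $\Gamma U_{s-}^{1/2}$ of each other. If $\|X\|_q,\|X'\|_q\le N$, they are within $\theta_N+2\ve^2$ of $\bar D$, where
\[
\theta_N=\sup\{\dist(\vf(\Delta Z_s,x),\bar D):s\le q,\ x\in\bar D,\ |x|\le N\}.
\]
This variable does not depend on $n$. It is less than $r_0$ by ($\Delta$) and compactness, since only finitely many $s\le q$ have $L|\Delta Z_s|>r_0/2$. So (\ref{jump}) follows from (\ref{proj}).

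Integration by parts gives
\[
dU=2\la W_-,dV\ra+d[V]+2\la W,d(K-K')\ra-|\Delta(K-K')|^2 .
\]
By (\ref{normal}) and (\ref{jump}),
\[
2\la W,d(K-K')\ra\le\big(r_0^{-1}|X-X'|^2+2\ve^2\big)\,dA\le\Gamma U_-\,dA .
\]
The logarithm is concave, so all correction terms in It\^o's formula for $\log U$ are nonpositive. With (\ref{lip}) we obtain
\[
\log\frac{U_t}{\ve^2}\le\int_0^t\frac{dU_s}{U_{s-}}\le\int_0^tH_s\,dZ_s+\Gamma([Z]_q+A_q),\qquad H=\frac{2W_-^{\top}(f(X_-)-f(X'_-))}{U_-}.
\]
Here $\|H\|_q\le\Gamma$, again by (\ref{lip}). By (I) and Lemma \ref{var}, the right side is $O_P(1)$ uniformly in $t\le q$. Thus $\|W\|_q\le\ve\Gamma$, and $\|X-X'\|_q\toP0$. Then $\|V\|_q\toP0$ by (I), and $K-K'=W-V$.
\end{proof}

\section{Existence, uniqueness and stability}

\begin{theorem}\label{main}
Assume (A), (B), (F), ($\Delta$), and let $f'f$ be locally Lipschitz. Then (\ref{sde}) has a unique strong solution $(X,K)$. Every approximate solution converges to it locally uniformly in probability.
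\end{theorem}
\begin{proof}
A solution, regarded as a constant sequence, is an approximate solution. So Lemma \ref{comp} gives uniqueness, and also the last assertion once existence is known.

Fix $n$. Starting from $\sigma_0=0$ and $x_0=X_0$, define
\begin{gather*}
I^k_t=f(x_k)(Z_t-Z_{\sigma_k})+\int_{(\sigma_k,t]}h(x_k,\Delta Z_s)\,d[[Z]]_s,\qquad t\ge\sigma_k,\\
\sigma_{k+1}=\inf\{t>\sigma_k:|I^k_t|>1/n\},\qquad x_{k+1}=\Pi(x_k+I^k_{\sigma_{k+1}}),
\end{gather*}
for as long as these stopping times are finite. They increase strictly, and
\[
1/n\le|I^k_{\sigma_{k+1}}|\le L|Z_{\sigma_{k+1}}-Z_{\sigma_k}|+C([Z]_{\sigma_{k+1}}-[Z]_{\sigma_k}).
\]
Since $Z$ and $[Z]$ have left limits, the $\sigma_k$ have no finite accumulation point.

On $[\sigma_k,\sigma_{k+1})$ put $X^n=x_k$ and $R^n=-I^k$, so that $|R^n|\le1/n$. With $Y^n=X_0+\int f(X^n)\circ dZ$, the process $Y^n+R^n$ is a step process with jump $I^k_{\sigma_{k+1}}$ at $\sigma_{k+1}$. By construction, $X^n$ and $K^n=X^n-Y^n-R^n$ solve its Skorokhod problem. We have thus built an approximate solution.

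Lemma \ref{comp}, applied to any two subsequences, shows that $(X^n,K^n)$ is Cauchy for locally uniform convergence in probability. Let $(X,K)$ be the limit. By (I), $Y^n\to X_0+\int f(X)\circ dZ$ in the same sense. Pass to a subsequence that converges almost surely. Along it, $\liminf_n|K^n|_q<\infty$ almost surely, by Lemma \ref{var} and Fatou's lemma. Lemma \ref{closed} shows that $(X,K)$ solves (\ref{sde}).
\end{proof}

\begin{remark}\label{rem}{\rm
(a) The scheme is a measurable function of $(X_0,Z,[[Z]])$, and $[[Z]]$ is a limit in probability of Riemann sums. Hence $(X,K)=\Psi(X_0,Z)$ for a Borel map $\Psi$ depending only on the law of $(X_0,Z)$.

(b) For $Z_t=tz$ the scheme has $|K^n|_1\le\sum_{\sigma_{k+1}\le1}|I^k_{\sigma_{k+1}}|\le L|z|$. Hence $|K|_1\le L|z|$. The solution depends measurably on $(X_0,z)$.}
\end{remark}

We turn to stability. Let $Z^n$ satisfy (UT), and let $(X^n,K^n)$ be strong solutions of
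\begin{equation}\label{sden}
X^n=Y^n+K^n,\qquad Y^n=X^n_0+\int_0^\cdot f(X^n_s)\circ dZ^n_s .
\end{equation}
We need the classical limit theorem for stochastic integrals (\cite{JMP,KP}, \cite[Section VI.6]{JS}).
\begin{itemize}
\item[(II)] If $Z^n$ satisfy (UT), $H^n$ are adapted and $(H^n,Z^n)\Rightarrow(H,Z)$, then $Z$ is a semimartingale for the filtration generated by $(H,Z)$, and
\[
\textstyle(H^n,Z^n,[[Z^n]],\int H^n_-\,dZ^n)\Rightarrow(H,Z,[[Z]],\int H_-\,dZ).
\]
\end{itemize}
The next theorem is \cite[Theorem 3.1]{S15}. Its tightness argument combines step approximations, as in \cite{KP}, with an inequality of Tanaka's type \cite{Ta,Sa}.

\begin{theorem}\label{weak}
Assume (A), (B), (F), and let $(X^n_0,Z^n)\Rightarrow(X_0,Z)$. Then
\begin{itemize}
\item[(i)] $X^n$ satisfy (UT), and $|K^n|_q=O_P(1)$ for all $q$;
\item[(ii)] $(X^n,K^n,Z^n)$ is tight, and each limit point is a weak solution of (\ref{sde}) together with its driver;
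\item[(iii)] if weak solutions are unique in law, $(X^n,K^n)$ converges to that law.
\end{itemize}
\end{theorem}
\begin{proof}
Part (i) is Lemma \ref{var} with $R^n=0$, and it gives $\|X^n\|_q=O_P(1)$. Part (iii) follows from (ii).

\emph{Tightness.} Fix $q$ and any numbers $a_n\downarrow0$. By (II), $(Z^n,[Z^n])$ is tight. So $[0,q)$ can be cut into random intervals $J=[s,t)$, all but the last of length at least $a_n$, such that $\omega_n=\max_J\osc_J(Z^n,[Z^n])=o_P(1)$. By the usual criterion \cite[Theorem VI.3.21]{JS}, it suffices to show that the maximal oscillations of $Y^n$ and $K^n$ on the same intervals are $o_P(1)$.

Let $X^{n,\eta}$ be the step process that starts at $X^n_0$ and is reset to $X^n$ whenever their distance exceeds $\eta$. Let $N_n(\eta)$ count the resets up to time $q$. Integration by parts between resets gives
\[
\eta^2N_n(\eta)\le[X^n]_q+2\int_0^q\la X^n_--X^{n,\eta}_-,dX^n\ra=O_P(1).
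\]
Choose $\eta_n\to0$ so slowly that $N_n(\eta_n)\omega_n=o_P(1)$. Then, by (I),
\[
b_n:=\max_J\osc_JY^n\le2\Big\|\int(f(X^n_-)-f(X^{n,\eta_n}_-))\,dZ^n\Big\|_q+C(N_n(\eta_n)+1)\omega_n=o_P(1).
\]
Drop $n$. For $u\in J=[s,t)$, (\ref{normal}) yields
\[
|K_u-K_s|^2\le2\int_{(s,u]}\la K_v-K_s,dK_v\ra\le\int_{(s,u]}\big(r_0^{-1}|X_v-X_s|^2+2b\big)\,d|K|_v .
\]
Here $|X_v-X_s|\le|K_{v-}-K_s|+2b$. The ordinary Gronwall lemma gives
\[
|K_u-K_s|^2\le(2b+8b^2/r_0)\,|K|_q\,e^{2|K|_q/r_0}=o_P(1).
\]

\emph{Limit points.} Write
\[
Y^n=X^n_0+G^n+\sum_{s\le\cdot}\chi(X^n_{s-},\Delta Z^n_s),\qquad G^n=\int f(X^n_-)\,dZ^n+\frac12\int g(X^n_-)\,d[[Z^n]],
\]
where $\chi(x,z)=(h(x,z)-h(x,0))[z,z]$. Suppose that $(X^n,K^n,Z^n)\Rightarrow(X,K,Z)$ along a subsequence. Apply (II), first to $Z^n$ and then to the (UT) sequence $(Z^n,[[Z^n]])$. It shows that $[[Z^n]]$ and $G^n$ converge jointly with this triple to $[[Z]]$ and the corresponding process $G$.

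By Skorokhod's representation, along a further subsequence, we may assume that this convergence is almost sure and that each $|K^n|_q$, $q\in\mathbb N$, converges. For a fixed sample point, time changes make the convergence locally uniform, and they preserve the Skorokhod problem. Now $\chi$ is continuous, and $\chi(x,z)=o(|z|^2)$ as $z\to0$, uniformly for bounded $x$. As $[Z^n]_q$ is bounded, the small jumps contribute uniformly little to the sum. The finitely many other jumps converge. Hence $Y^n\to X_0+\int f(X)\circ dZ$, and Lemma \ref{closed} applies.
\end{proof}

From now on let $T_n=\{0=t^n_0<t^n_1<\dots\}$ be partitions of $\Rp$ with mesh tending to $0$, and let $\rho^n_t$ be the last point of $T_n$ in $[0,t]$. We write $t_k=t^n_k$ and $z_k=Z_{t_{k+1}}-Z_{t_k}$. The processes $Z^{\rho^n}=Z\circ\rho^n$ converge to $Z$ in $J_1$ \cite[Proposition 3.6.5]{EK}. They satisfy (UT) for the filtrations $({\cal F}_{\rho^n_t})$, because their elementary integrals are elementary integrals of $Z$. For these drivers, (\ref{sden}) is solved by the step process
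\begin{equation}\label{rec}
X^n_0=X_0,\qquad X^n_{t_{k+1}}=\Pi(\vf(z_k,X^n_{t_k})).
\end{equation}
So Theorem \ref{weak} has the following consequence.

\begin{corollary}
Under (A), (B), (F), equation (\ref{sde}) has a weak solution.
\end{corollary}

\begin{theorem}\label{strong}
Under the assumptions of Theorem \ref{main}, let $(X^n,K^n)$ solve (\ref{sden}), and suppose that $(X^n_0,Z^n)\toP(X_0,Z)$. Then
\begin{itemize}
\item[(i)] $(X^n,K^n,Z^n)\toP(X,K,Z)$;
\item[(ii)] if $\mu^n$ is the identity or $\rho^n$, and $\|Z^n-Z\circ\mu^n\|_q\toP0$ for all $q$, then
\[
\|X^n-X\circ\mu^n\|_q+\|K^n-K\circ\mu^n\|_q\toP0,\qquad q\in\Rp.
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i) Put $\zeta=(X_0,Z)$ and $\Xi^n=(X^n,K^n,Z^n)$. By Remark \ref{rem}(a), $\Xi=(X,K,Z)$ equals $\Phi(\zeta)$ for a Borel map $\Phi$. The same remark identifies all limit points in Theorem \ref{weak}, so $(X^n_0,Z^n,\Xi^n)\Rightarrow(\zeta,\Phi(\zeta))$. Hence $(\zeta,\Xi^n)\Rightarrow(\zeta,\Phi(\zeta))$. By Lusin's theorem, $\Phi$ is continuous on a compact set $E$ with $P(\zeta\notin E)<\eta$. The set $\{(u,v):u\in E,\ \dist(v,\Phi(u))\ge\eta\}$ is closed, and null for the limit law. Thus $\limsup_nP(\dist(\Xi^n,\Xi)\ge\eta)\le\eta$.

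(ii) Pass to an almost surely convergent subsequence, and fix a sample point. There are time changes $\lambda^n$ tending to the identity such that $\Xi^n-\Xi\circ\lambda^n\to0$ locally uniformly. Then $Z\circ\lambda^n-Z\circ\mu^n\to0$ locally uniformly, and we need the same for $(X,K)$. If this fails along times $s_n\to t$, then $(X,K)$ jumps at $t$, and for large $n$ exactly one of $\lambda^n_{s_n},\mu^n_{s_n}$ is less than $t$. But $(X,K)$ jumps only when $Z$ does, so $Z_{\lambda^n_{s_n}}-Z_{\mu^n_{s_n}}\not\to0$, a contradiction.
\end{proof}

\section{Approximations of Wong--Zakai type}

The first scheme of \cite{S15} follows the unreflected flow and projects at the points of $T_n$. With $X^n$ given by (\ref{rec}), it is
\[
\widehat X^n_t=\vf\Big(\frac{t-t_k}{t_{k+1}-t_k}\,z_k,\;X^n_{t_k}\Big),\qquad t\in[t_k,t_{k+1}).
\]
Recall from \cite{Jak} that $x^n\to x$ in the $S$ topology on $[0,q]$ if the following holds. For each $\ve>0$ there are functions $v^n,v$ of bounded variation, uniformly within $\ve$ of $x^n,x$, such that $v^n\to v$ weakly$^*$ as measures. On $\Rp$ this is required for arbitrarily large $q$. As $S$ is not metrizable, convergence in probability means that every subsequence has an almost surely convergent subsequence.

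\begin{theorem}\label{wz1}
Under the assumptions of Theorem \ref{main},
\begin{itemize}
\item[(i)] $\sup_{t\le q,\,t\in T_n}|\widehat X^n_t-X_t|\toP0$ for all $q$, and $\widehat X^n_t\toP X_t$ if $\Delta Z_t=0$ or $t\in\liminf_nT_n$;
\item[(ii)] $\widehat X^n\to X$ in probability in the $S$ topology;
\item[(iii)] if $Z$ is continuous, $\|\widehat X^n-X\|_q\toP0$ for all $q$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{strong}(ii) gives $\|X^n-X\circ\rho^n\|_q\toP0$. Moreover, $\widehat X^n=X^n$ on $T_n$, and $\widehat X^n$ has variation at most $L|z_k|$ on $[t_k,t_{k+1})$. Since $X$ is continuous wherever $Z$ is, (i) and (iii) follow.

For (ii), pass to a subsequence along which $X^n-X\circ\rho^n\to0$ locally uniformly, almost surely. Fix a sample point and a continuity point $q$ of $Z$. Take a step function $v$, continuous at $q$, with $\|X-v\|_q\le\ve$. Let $E_n$ be the union of the steps $[t_k,t_{k+1})$ with $|z_k|>\ve$, and put
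\[
v^n=v\circ\rho^n+(\widehat X^n-X^n){\bf 1}_{E_n}.
\]
For large $n$, $\|\widehat X^n-v^n\|_q\le(L+2)\ve$. The number of such steps meeting $[0,q]$ is bounded, so $|v^n|_q$ is bounded. Finally, $v^n_t\to v_t$ at the common continuity points of $v$ and $Z$, including $0$ and $q$. Hence $v^n\to v$ weakly$^*$.
\end{proof}

In the second, standard scheme, $(\bar X^n,\bar K^n)$ solves the Skorokhod problem for
\[
\bar Y^n=X_0+\int_0^\cdot f(\bar X^n_s)\,d\bar Z^n_s,
\]
where $\bar Z^n$ interpolates $Z$ linearly on $T_n$. It exists and is unique by Theorem \ref{main}, applied on each step to a linear driver. We make it adapted by a delay of one step; an adapted version of the scheme is also used in \cite{Zh}.

\begin{theorem}\label{wz2}
Assume (A), (B), (F). If $f'f$ is locally Lipschitz and $Z$ is continuous, then
\[
\|\bar X^n-X\|_q+\|\bar K^n-K\|_q\toP0,\qquad q\in\Rp.
\]
\end{theorem}
\begin{proof}
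We may assume that $f$ has compact support. Indeed, multiply $f$ by a smooth cutoff equal to $1$ on a large ball. By uniqueness, this changes neither the solution nor the scheme before they leave the ball, and $\|X\|_{q+1}<\infty$. So $f$ and $g$ are Lipschitz, and $f'$ is bounded.

Rescale one step to $[0,1]$:
\[
x(u)=x+\int_0^uf(x(v))z\,dv+\kappa(u).
\]
By Remark \ref{rem}(b), $|\kappa|_1\le L|z|$, and so $|x(u)-x|\le2L|z|$. The chain rule for $\psi(x(u))$, with Lemma \ref{psi}, and the chain rule for $f(x(u))z$ give
\begin{gather}
|\kappa|_1\le\psi(x(1))-\psi(x)-\la\nabla\psi(x),f(x)z\ra+C|z|^2,\label{one}\\
\Big|\int_0^1f(x(u))z\,du-f(x)z-\frac12g(x)[z,z]\Big|\le C|z|\big(|z|^2+|\kappa|_1\big).\label{two}
\end{gather}

Let $\xi^n=\bar X^n\circ\rho^n$, an adapted step process. Let $m_n$ be the largest oscillation of $(Z,[Z])$ on a step meeting $[0,q]$. Then $m_n\to0$, and the sum of $|z_k|^2$ over these steps is $O_P(1)$. When (\ref{one}) is summed over the steps, the $\psi$ terms telescope and the next terms form the integral $\int\la\nabla\psi(\xi^n_-),f(\xi^n_-)\,dZ\ra$. Hence $|\bar K^n|_q=O_P(1)$ by (I), and the errors in (\ref{two}) add up to $m_nO_P(1)$. Integration by parts shows that
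\[
\sum_{k<j}g(\xi^n_{t_k})[z_k,z_k]-\int_0^{t_j}g(\xi^n_{s-})\,d[[Z]]_s
\]
is a stochastic integral against $Z$ whose integrand is bounded by $C|Z-Z^{\rho^n}|_-\le Cm_n$. Using (I) again, we conclude that
\begin{equation}\label{cons}
\max_{t_j\le q}\Big|\bar Y^n_{t_j}-X_0-\int_0^{t_j}f(\xi^n_s)\circ dZ_s\Big|\toP0 .
\end{equation}

Let $\gamma^n$ vanish on $[0,t_1]$ and map each $[t_{k+1},t_{k+2}]$ increasingly and affinely onto $[t_k,t_{k+1}]$. The pair $(\widetilde X^n,\widetilde K^n)=(\bar X^n,\bar K^n)\circ\gamma^n$ is adapted and solves the Skorokhod problem for $\bar Y^n\circ\gamma^n$. On each step meeting $[0,q]$, the processes $\bar X^n,\bar K^n,\bar Y^n$ and $\int f(\xi^n)\circ dZ$ oscillate by at most $Cm_n$. In particular $\|\widetilde X^n-\xi^n\|_q\le Cm_n$. So (\ref{cons}) and (I) give
\[
\Big\|\bar Y^n\circ\gamma^n-X_0-\int_0^\cdot f(\widetilde X^n_s)\circ dZ_s\Big\|_q\toP0 .
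\]
Thus $(\widetilde X^n,\widetilde K^n)$ is an approximate solution, and it converges to $(X,K)$ by Theorem \ref{main}. On $[0,q]$ it differs from $(\bar X^n,\bar K^n)$ by at most $Cm_n$.
\end{proof}

\end{document}
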